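\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{A spanning bandwidth theorem for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bandwidth theorem of B\"ottcher, Schacht and Taraz gives a minimum degree condition forcing every spanning $r$-colorable graph of bounded maximum degree and small bandwidth. Lee replaced bounded degree by bounded degeneracy, but only for almost spanning graphs. We settle the spanning case. For all $r,d$ and $\mu>0$ there is $\beta>0$ such that every large $n$-vertex graph with minimum degree at least $(1-\frac1r+\mu)n$ contains every $n$-vertex $r$-colorable $d$-degenerate graph of bandwidth at most $\beta n/\log n$. The degree condition is asymptotically sharp, and the bound on the bandwidth is sharp up to the value of $\beta$.
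\end{abstract}

\section{Introduction}

An $n$-vertex graph $H$ has \emph{bandwidth} at most $b$ if its vertices can be labeled $1,\dots,n$ so that $|x-y|\le b$ for every edge $xy$. Hajnal and Szemer\'edi~\cite{HS} proved that minimum degree $(1-\frac1r)n$ forces a $K_r$-factor in an $n$-vertex graph when $r$ divides $n$. Alon and Yuster~\cite{AY} showed that asymptotically the same degree forces a factor of any fixed $r$-colorable graph whose order divides $n$. Confirming a conjecture of Bollob\'as and Koml\'os, B\"ottcher, Schacht and Taraz extended this much further.

\begin{theorem}[\cite{BST}]\label{bst}
For $r,\Delta\in\mathbb N$ and $\mu>0$ there is $\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1r+\mu)n$ contains every $n$-vertex $r$-colorable graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

\subsection{Motivation}

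Some sparseness assumption on $H$ is needed in Theorem~\ref{bst}, since complete balanced bipartite subgraphs of a dense random graph have only logarithmic order. (For spanning blow-ups with clusters of logarithmic size, see Wang and Wei~\cite{WW}.) The standard notion of sparseness that permits large degrees is degeneracy. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $(\frac12+\mu)n$ forces all spanning trees of maximum degree at most $cn/\log n$, where $c=c(\mu)>0$. B\"ottcher, Taraz and W\"urfl~\cite{BTW}, using a blow-up lemma from~\cite{BKTW}, extended Theorem~\ref{bst} to graphs of bounded \emph{arrangeability} and maximum degree at most $\sqrt n/\log n$. Bounded arrangeability is more restrictive than bounded degeneracy. For instance, $1$-subdivisions of complete graphs are $2$-degenerate but have unbounded arrangeability.

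General degenerate graphs were treated by Lee~\cite{Lee15}. Under the degree condition of Theorem~\ref{bst}, he embedded $r$-colorable $d$-degenerate graphs that have at most $(1-\eps)n$ vertices and bandwidth below a certain function of the form $n^{1-o(1)}$. To our knowledge, the spanning case has remained open.

\begin{problem}\label{prob}
Does minimum degree $(1-\frac1r+\mu)n$ force every \emph{spanning} $r$-colorable $d$-degenerate graph of small bandwidth? If so, how large may the bandwidth be?
\end{problem}

\subsection{Main results and discussions}

We answer both parts of Problem~\ref{prob}.

\begin{theorem}\label{main}
For all integers $r\ge2$, $d\ge1$ and every $\mu>0$ there are $\beta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $G$ is an $n$-vertex graph with
\[
\delta(G)\ge\Big(1-\frac1r+\mu\Big)n,
\]
then $G$ contains every $n$-vertex $r$-colorable $d$-degenerate graph $H$ of bandwidth at most $\beta n/\log n$.
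\end{theorem}

There is no separate assumption on the maximum degree of $H$, which may be of order $n/\log n$. As a special case, the Alon--Yuster theorem holds for very large degenerate tiles.

\begin{corollary}\label{cor}
Let $\beta$ and $G$ be as in Theorem~\ref{main}. Let $H_1,\dots,H_s$ be $r$-colorable $d$-degenerate graphs with at most $\beta n/\log n$ vertices each and $n$ vertices in total. Then $G$ contains vertex-disjoint copies of $H_1,\dots,H_s$.
\end{corollary}

Our approach follows the one used by Han, Hu, Wang and Yang~\cite{HHWY} for clique-factors in graphs with small $\ell$-independence number. They cover almost all vertices by applying dependent random choice repeatedly to the unused part of a regular tuple, and they finish with absorbers of which only linearly many are required. In our problem the pieces to be embedded have linear size and are attached to one another, so successive applications of dependent random choice have to be linked. Section~\ref{sec2} explains how this is done.

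\subsection{Sharpness of the conditions}

A slightly unbalanced complete $r$-partite graph has no $K_r$-factor, so the term $1-\frac1r$ cannot be lowered. The order $n/\log n$ is also best possible, both in Theorem~\ref{main} and in Corollary~\ref{cor}. This follows from an example in~\cite{KSS}, which we recall in Section~\ref{sec5}.

\begin{proposition}\label{lower}
For every $\delta\in(0,1)$ there is $C$ such that, for large $n$, some $n$-vertex graph with minimum degree at least $\delta n$ fails to contain some $n$-vertex star forest whose components have at most $Cn/\log n$ vertices.
\end{proposition}

\noindent\textbf{Notation.} Logarithms are natural unless a base is shown. We use $[a,b]$ for an interval of integers and put $[a]=[1,a]$. In Sections~\ref{sec2}--\ref{sec4}, $G$ and $H$ are as in Theorem~\ref{main}, $V=V(G)$, and $\chi:V(H)\to[r]$ is a proper coloring. For $Q\subseteq V$, let $N(Q)$ be the \emph{common} neighborhood of $Q$ in $G$, with $N(\emptyset)=V$. The degree condition gives
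\begin{equation}\label{common}
|N(Q)|\ge\mu n\qquad\text{whenever }|Q|\le r.
\end{equation}
We write $N_H(x)$ for the neighborhood of $x$ in $H$, and $N_H[x]=N_H(x)\cup\{x\}$. Tuples may have repeated entries, and in inclusions a tuple stands for its set of entries. Constants in a hierarchy are chosen from right to left, each small enough in terms of those to its right.

\section{Proof strategy and Preliminaries}\label{sec2}

We cut $H$ into consecutive segments and give each segment a \emph{guide}, which is a random complete $r$-partite subgraph of $G$ of constant size. The vertices of $H$ are then embedded at random, one at a time, into common neighborhoods of the nearby guides. Every candidate set contains one part of a guide, and this makes small candidate sets unlikely. The beginning of $H$ receives a large multiple of $\log n$ independent guides, which produces absorbers for every vertex of $G$. Later guides are drawn from the unused parts of regular tuples.

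The use of dependent random choice (see~\cite{FS}) in several directions at once for degenerate graphs goes back to Kostochka and Sudakov~\cite{KoSu}. Combining it with a random greedy embedding, and bounding the inverse size of a candidate set recursively, is the idea behind Lee's proof of the Burr--Erd\H os conjecture~\cite{Lee17}. Lemma~\ref{tail} is a short version of that argument which allows the guides to be chosen adaptively.

\subsection{The absorption method}

Our absorbers are single vertices of $H$ that can be moved. Absorbers of this kind appear in~\cite{BHKMPP,BMPP}, and for trees of maximum degree $cn/\log n$ in~\cite{KM}.

\begin{definition}
Let $\phi$ embed an induced subgraph of $H$ into $G$, and let $S\subseteq V$ and $v\in V$. A vertex $y$ is an \emph{$(S,v)$-absorber} if $\phi$ is defined on $N_H[y]$, $\phi(y)\in S$ and $\phi(N_H(y))\subseteq N(v)$. If $\phi$ is defined on $N_H(z)$, we write $S_z=N(\phi(N_H(z)))$.
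\end{definition}

The following lemma is proved in Section~\ref{sec3}.

\begin{lemma}[Almost spanning embedding]\label{almost}
There are an independent set $Y$ of $H$, a set $Z\subseteq Y$ and an embedding $\phi$ of $H-Z$ into $G$ such that, for all $z\in Z$ and $v\in V$, the set $Y\setminus Z$ contains at least $|Z|$ vertices that are $(S_z,v)$-absorbers.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $Y,Z,\phi$ from Lemma~\ref{almost}. Exactly $|Z|$ vertices of $G$ are unused; list them as $v_z$, $z\in Z$. Greedily choose distinct $y_z\in Y\setminus Z$ such that $y_z$ is an $(S_z,v_z)$-absorber. For every $z\in Z$, send $z$ to $\phi(y_z)$ and move $y_z$ to $v_z$. As $Y$ is independent, no neighbor of $z$ or $y_z$ is moved. So the resulting bijection is an embedding of $H$.
\end{proof}

\subsection{Guides}

Put
\[
D=12d,\qquad t=D^2+D+2,\qquad \ell=2^r,\qquad g=\ell+1.
\]

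\begin{definition}
A \emph{guide} is a sequence $T=(T_1,\dots,T_r)$ with $T_i\in V^t$ and $T_i\subseteq N(T_j)$ for all $i\ne j$. Guides $T,T'$ are \emph{compatible} if $T_i\subseteq N(T'_j)$ for all $i\neq j$. A guide is \emph{$\tau$-extendable} if it is compatible with at least $\tau n^{rt}$ guides. A \emph{connector} from $T$ to $T'$ is a sequence of guides $P^1,\dots,P^\ell$ such that consecutive terms of $T,P^1,\dots,P^\ell,T'$ are compatible.
\end{definition}

We count guides with a standard inequality, obtained by applying Jensen's inequality once in each coordinate.

\begin{fact}\label{box}
Let $W_1,\dots,W_a$ be nonempty finite sets and let $\mathcal F\subseteq\prod_i W_i$ have density at least $p$. For every $s\in\mathbb N$, the set of $(U_1,\dots,U_a)\in\prod_iW_i^s$ with $U_1\times\dots\times U_a\subseteq\mathcal F$ has density at least $p^{s^a}$.
\end{fact}

\begin{lemma}\label{supply}
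\begin{enumerate}
\item[(a)] Suppose that at least $\rho n^r$ members of $B_1\times\dots\times B_r\subseteq V^r$ are cliques, and let $\tau\le\frac12\rho^{(2t)^r}$. Then at least $\tau n^{rt}$ guides $T$ are $\tau$-extendable and have $T_i\subseteq B_i$ for all $i$.
\item[(b)] Let $\emptyset\ne S\subseteq V$, $v\in V$, $i\in[r]$ and $\tau\le\frac12\mu^{r(2t)^{r+1}}$. Then at least $\tau(|S|/n)^tn^{rt}$ guides $T$ are $\tau$-extendable and have $T_i\subseteq S$ and $T_j\subseteq N(v)$ for all $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Fact~\ref{box} with $s=2t$ to these cliques, as a subset of $V^r$, and split each $U_i$ into halves. This gives a set of density at least $2\tau$ of compatible pairs $(T,T')$ with $T_i\subseteq B_i$. The pairs in which $T$ is not $\tau$-extendable have density at most $\tau$, and (a) follows.

(b) Consider the tuples $(u,u',(x_j)_{j\ne i})\in S\times V^r$ in which the $x_j$ form a clique inside $N(\{u,u',v\})$. Choose $u$, then the $x_j$ one by one, and then $u'$. By \eqref{common}, these tuples have density at least $\mu^r$. Apply Fact~\ref{box} with $s=2t$. Take $T_i$ from the copies of $u$, take $T_i'$ from the copies of $u'$, and take $T_j,T_j'$ from the copies of $x_j$. We get compatible pairs $(T,T')$ with $T_j\subseteq N(v)$ for $j\neq i$. They have density at least $2\tau$ in the space where $T_i$ ranges over $S^t$ and all other entries range over $V$. Conclude as in (a).
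\end{proof}

It is important that $\tau$ does not depend on $|S|$ in (b). Next we adapt the usual connecting argument for cliques to guides.

\begin{lemma}\label{connect}
For every $\tau>0$ there is $\sigma'=\sigma'(\tau,r,d,\mu)>0$ such that any two $\tau$-extendable guides have at least $\sigma' n^{\ell rt}$ connectors.
\end{lemma}

\begin{proof}
We first construct, for each $r\geq1$, a graph $F_r$ with ordered $r$-cliques $Q_1,\dots,Q_{2^r}$ such that:
\begin{itemize}
\item consecutive cliques differ in exactly one position;
\item the two end cliques are disjoint and no edge joins them;
\item the vertices can be ordered, starting with the two end cliques, so that every other vertex has at most $r$ earlier neighbors.
\end{itemize}
Let $F_1$ consist of two isolated vertices. For $r\geq2$, take disjoint cliques $(a_1,\dots,a_r)$, $(b_1,\dots,b_r)$ and $(c_2,\dots,c_r)$. Add a copy of $F_{r-1}$ with ends $(a_2,\dots,a_r)$ and $(c_2,\dots,c_r)$, and join all its vertices to $a_1$. Add a second copy with ends $(c_2,\dots,c_r)$ and $(b_2,\dots,b_r)$, and join all its vertices to $b_1$. The required sequence consists of the cliques of the first copy preceded by $a_1$, followed by those of the second copy preceded by $b_1$. In the ordering, list $c_2,\dots,c_r$ right after the end cliques, and then the remaining vertices of the two copies in their own orders. The three properties follow by induction.

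Let $T,T'$ be $\tau$-extendable. Taking first entries of the guides compatible with $T$, we find at least $\tau n^r$ ordered cliques whose $i$th vertex lies in $N(T_j)$ for all $i\ne j$. The same holds for $T'$. By \eqref{common}, the homomorphisms $F_r\to G$ that send $Q_1$ and $Q_\ell$ to such cliques for $T$ and $T'$, respectively, have density at least $\tau^2\mu^{v(F_r)}$.

Apply Fact~\ref{box} with $s=\ell t$, and split the copies of each vertex of $F_r$ into $\ell$ groups of size $t$. Let $P^k_i$ be the $k$th group of the $i$th vertex of $Q_k$. Vertices in different positions of $Q_k$ and $Q_{k+1}$ are adjacent in $F_r$, so $(P^1,\dots,P^\ell)$ is a connector. Discarding the unused groups does not decrease the density.
\end{proof}

From now on we fix constants
\begin{equation}\label{hier}
\tfrac1n\ll\beta\ll\tfrac1q\ll\tfrac1{K_1}\ll\sigma\ll\tau_1\ll\rho\ll\eps\ll\gamma\ll\tfrac1\lambda\ll\tfrac1{K_0}\ll\tau_0\ll\mu,\tfrac1r,\tfrac1d
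\end{equation}
with $q\in\mathbb N$, and we set $\lambda_j=2K_j^3(2D)^D$ for $j\in\{0,1\}$.

\subsection{Segments}

Let $b=\lfloor\beta n/\log n\rfloor$, and identify $V(H)$ with $[n]$ so that every edge has length at most $b$. Put
\[
w=b(\lceil\log_2n\rceil+1)\le2\beta n,\qquad m=\Big\lfloor\frac{\gamma n}{3bg}\Big\rfloor\ge\frac{\gamma\log n}{4g\beta},\qquad h=\Big\lceil\frac b{2r}\Big\rceil .
\]
The next lemma makes a degeneracy ordering local. A similar step occurs in~\cite{Lee15}.

\begin{lemma}\label{closure}
For each $a\in[n]$ there is a set $L(a)\subseteq V(H)$ with $[a]\subseteq L(a)\subseteq[a+w-b]$ such that every vertex outside $L(a)$ has at most $2d$ neighbors in $L(a)$.
\end{lemma}

\begin{proof}
Start from $[a]$, and keep adding vertices that have more than $2d$ neighbors in the current set. Let $L(a)$ be the final set, and let $A_j=\{x\in L(a):x>a+(j-1)b\}$ for $j\ge0$. When a vertex of $A_{j+1}$ was added, it sent more than $2d$ edges to vertices already present, and these vertices lie in $A_j$. Hence $2d|A_{j+1}|\le e(H[A_j])\le d|A_j|$. So $A_j$ is empty for $j=\lceil\log_2n\rceil+1$.
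\end{proof}

We shall partition $V(H)$ into \emph{segments} $I_0,\dots,I_{(m+q)g}$ and group them into \emph{blocks}
\[
X_0=\bigcup_{k<mg}I_k,\qquad X_c=\bigcup_{(m+c-1)g\le k<(m+c)g}I_k\quad(c\in[q]),\qquad X_{q+1}=I_{(m+q)g}.
\]
The segments $I_{(m+c)g}$ with $c\in[q]$ are called \emph{long}. The other segments outside $X_0$ are \emph{short}.

\begin{lemma}\label{segments}
There are segments as above and an ordering of $V(H)$ with the following properties.
\begin{enumerate}
\item[(H1)] Every edge lies inside a segment or joins two consecutive segments.
\item[(H2)] We have $|X_0|\le2\gamma n$. Long segments have at most $2n/q$ vertices and short segments have at most $4\beta n$ vertices. In particular, $|X_c|\le3n/q$ for $c\geq1$.
\item[(H3)] For each $j\in[0,m-1]$ there is a set $Y_j\subseteq I_{jg}$ of $h$ vertices of one color, each having degree at most $D$ and all its neighbors in $I_{jg}$.
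\item[(H4)] The ordering runs through $X_0,\dots,X_{q+1}$ in turn, every vertex has at most $D$ earlier neighbors, and each vertex of $Y:=\bigcup_jY_j$ comes after all its neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $3bmg=a_{mg}<a_{mg+1}<\dots<a_{(m+q)g+1}=n$ as follows. The gap $a_{k+1}-a_k$ equals $w$ if $I_k$ is to be short, and the other $q$ gaps are as equal as possible. All gaps are then at least $w$. Thus $L(a_k)$ and all its neighbors lie in $[a_{k+1}]\subseteq L(a_{k+1})$. For $k\ge mg$, let $I_k=L(a_{k+1})\setminus L(a_k)$. Split $[a_{mg}]$ into consecutive intervals $I_0,\dots,I_{mg-1}$ of length $3b$, and add $L(a_{mg})\setminus[a_{mg}]$ to $I_{mg-1}$. This gives (H1) and (H2).

The middle $b$ vertices of $I_{jg}$, where $j<m$, have all their neighbors in $I_{jg}$. Their degrees sum to at most $2e(H[I_{jg}])\le6db$. So at least $b/2$ of them have degree at most $D$, and $h$ of those share a color. This gives (H3).

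Finally, list $X_0\setminus Y$ in a degeneracy order, then $Y$, and then the remaining segments in turn, each in a degeneracy order. A vertex outside $Y$ has at most $3d$ earlier neighbors, by Lemma~\ref{closure}.
\end{proof}

The set $Y$ is independent, and $|Y|=hm\ge\gamma n/(8rg)$. We write $N^-(x)$ for the set of earlier neighbors of $x$.

\subsection{Dependent random choice}\label{process}

We embed $H$ in rounds $0,\dots,q+1$. A vertex of $G$ is \emph{free} if it is not currently the image of a vertex of $H$. Entries of guides do not count as images. Let $J_0=[0,mg]$, let $J_c=[(m+c-1)g+1,(m+c)g]$ for $c\in[q]$, and let $J_{q+1}=\emptyset$. Round $c$ has three stages.

\begin{enumerate}
\item[(P1)] For each $k\in J_c$ and $i\in[r]$, declare a set $B_{k,i}$ of free vertices, called a \emph{pool}. The pools of round $0$ are deterministic.
\item[(P2)] Draw random guides $T^k$, $k\in J_c$, such that $T^k_i\subseteq B_{k,i}$ and guides with consecutive indices are compatible. First come the guides $T^k$ with $g\mid k$, one per draw. Then come the connectors between them, one connector per draw.
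\item[(P3)] Embed the vertices of $X_c$ in order. When $x\in I_k$ with $\chi(x)=i$ is reached, its \emph{candidate set} is
\[
C(x)=B_{k,i}\cap N\big(\phi(N^-(x))\big)\cap\bigcap_{|k'-k|\le1}\ \bigcap_{j\ne i}N(T^{k'}_j).
\]
Indices $k'$ that do not belong to a segment are ignored, and all other guides in this formula have already been drawn. If more than half of $C(x)$ is not free, the process \emph{jams} and ends. Otherwise $\phi(x)$ is a uniformly random free vertex of $C(x)$.
\end{enumerate}

After round $0$ we may also stop the process, or remove some vertices of $Y$ from the domain of $\phi$. The pools and draws are specified in Section~\ref{sec3}. Here we assume only that the draws of round $0$ are $K_0$-spread and that all draws are $K_1$-spread. A draw of $a$ entries is \emph{$K$-spread} if, given any history, each outcome has probability at most $Kn^{-a}$. The same bound then holds for any subset of the entries, with $a$ replaced by the size of the subset.

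By (H1) and (P3), the image of each earlier neighbor of $x$ lies in $N(T^k_i)$. Together with (P2), this gives the key property
\begin{equation}\label{key}
T^k_i\subseteq C(x).
\end{equation}
The \emph{weight} of $x$ is $\omega(x)=n/|C(x)|$ if $x$ is reached, and $\omega(x)=0$ otherwise. It is known before $\phi(x)$ is chosen, and for every $v\in V$,
\begin{equation}\label{step}
\PP(\phi(x)=v\mid\text{history})\le2\omega(x)/n.
\end{equation}

Let $x\in I_k$ have color $i$, and let $S\subseteq V$ and $u,\Lambda\ge1$. Define $E(x,S,u,\Lambda)$ to be the event that $x$ is reached and
\[
T^k_i\subseteq S,\qquad |C(x)\cap S|<n/u,\qquad \omega(z)\le\Lambda\ \text{ for all }z\in N^-(x).
\]

\begin{lemma}\label{drc}
\begin{enumerate}
\item[(a)] We have $\PP(E(x,S,u,\Lambda))\le K^3(2\Lambda)^Du^{-t}$, where $K=K_0$ if $x\in X_0$ and $K=K_1$ otherwise.
\item[(b)] Let $x_1,\dots,x_s\in X_0$ lie in segments whose indices differ pairwise by at least $3$. For any sets $W_1,\dots,W_s\subseteq V$, the events $E(x_j,W_j,u,\Lambda)$ all occur with probability at most $\big(K_0^3(2\Lambda)^Du^{-t}\big)^s$.
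\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on the history just before the draw that contains $T^k$. This fixes $B_{k,i}$. Consider the entries of $T^{k-1},T^k,T^{k+1}$ that have not yet been drawn, together with the images of the vertices in $N^-(x)$. Say there are $a$ of these unknowns. They are revealed in at most three draws and at most $D$ embedding steps.

Fix an assignment of values to the unknowns, and multiply conditional probabilities in order of time, using \eqref{step}. The probability that this assignment occurs and that $\omega(z)\le\Lambda$ for all $z\in N^-(x)$ is at most $K^3(2\Lambda)^Dn^{-a}$.

The formula for $C(x)$ does not involve $T^k_i$. By \eqref{key}, the event forces all $t$ entries of $T^k_i$ into $C(x)\cap S$, which has size less than $n/u$. So at most $u^{-t}n^a$ assignments are consistent with the event.

(b) Argue in the same way from the start of the process, when the relevant pools are already fixed. The unknowns for different $x_j$ are disjoint, and they are revealed in at most $3s$ draws and $Ds$ embedding steps. The proportion of consistent assignments is at most $u^{-ts}$.
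\end{proof}

\begin{lemma}\label{tail}
Let $j=0$ if $x\in X_0$, and $j=1$ otherwise. Then $\PP(\omega(x)>u)\le u^{-3}$ for all $u\ge\lambda_j$. Consequently, $\EE[\omega(x)^2]\le2\lambda_j^2$.
\end{lemma}

\begin{proof}
We use induction along the ordering, noting that $X_0$ comes first and $\lambda_0\le\lambda_1$. If $\omega(x)>u$, then either some $z\in N^-(x)$ has $\omega(z)>Du$, or $E(x,V,u,Du)$ occurs. Since $t\ge D+4$,
\[
\PP(\omega(x)>u)\le D(Du)^{-3}+K_j^3(2Du)^Du^{-t}\le u^{-3}\Big(\frac1{D^2}+\frac{\lambda_j}{2u}\Big)\le u^{-3}.
\]
Integrating the tail gives $\EE[\omega(x)^2]\le\lambda_j^2+2\le 2\lambda_j^2$.
\end{proof}

\begin{lemma}\label{jam}
The process jams with probability at most $1/4$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that some vertex has weight more than $\sqrt n$ or some block has total weight more than $n/40$. By Lemma~\ref{tail} and the Cauchy--Schwarz inequality, the total weight of $X_c$ has second moment at most $2\lambda_j^2|X_c|^2$, where $j=\min\{c,1\}$. So (H2) and \eqref{hier} give
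\[
\PP(\mathcal B)\le n^{-1/2}+3200\Big(\lambda_0^2(2\gamma)^2+(q+1)\lambda_1^2(3/q)^2\Big)\le\tfrac15 .
\]

Fix $k\in J_c$ and $i\in[r]$, and condition on the history up to the declaration of $B_{k,i}$. Note that $I_k\subseteq X_c\cup X_{c+1}$. Fix a set $S=B_{k,i}\cap N(Q)$ with $|Q|\le3rt+D$ and $|S|\ge\sqrt n$. For $x\in X_c\cup X_{c+1}$, let $\xi_x$ indicate that $x$ is embedded into $S$ and that the vertices of these two blocks up to and including $x$ have total weight at most $n/20$.

By \eqref{step}, the conditional expectations $p_x$ of the $\xi_x$ always sum to at most $|S|/10$. The partial products of $\prod_x2^{\xi_x}e^{-p_x}$ form a supermartingale, so
\[
\PP\Big(\sum_x\xi_x>|S|/2\Big)\le e^{|S|/10}2^{-|S|/2}\le e^{-\sqrt n/5}.
\]
There are polynomially many choices of $k,i,Q$. Hence the probability that one of these events occurs is $o(1)$.

Suppose that the process jams at $x$ and $\mathcal B$ does not occur. Then $C(x)$ is one of the sets $S$ above. It was entirely free when its pool was declared, and more than half of it has been used since. So $\sum\xi>|S|/2$ for this set, and the lemma follows.
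\end{proof}

\section{Finding almost spanning embeddings}\label{sec3}

\subsection{Regularity}

We need only the following standard consequence of the regularity lemma. For the terminology and the lemmas used in its proof, see~\cite{KoSi}.

\begin{lemma}\label{tiling}
Let $U\subseteq V$ with $|U|\ge(1-\mu/2)n$. There are disjoint sets $V_{j,i}\subseteq U$, for $j\in[s]$ and $i\in[r]$, of a common size $M\ge\rho n$, which cover all but at most $\eps n$ vertices of $U$ and have the following property. For every $j$ and all $B_i\subseteq V_{j,i}$ with $|B_i|\ge\eps M$, at least $\rho n^r$ members of $B_1\times\dots\times B_r$ are cliques.
\end{lemma}

\begin{proof}
We have $\delta(G[U])\ge(1-\frac1r+\frac\mu2)|U|$. Choose $\rho\ll\eps'\ll\eps$, and apply the degree form of the regularity lemma to $G[U]$ with parameter $\eps'$ and density threshold $\mu/8$. The reduced graph, on $k\geq 1/\eps'$ clusters, has minimum degree at least $(1-\frac1r+\frac\mu4)k$. After fewer than $r$ clusters are discarded, it has a $K_r$-factor by the Hajnal--Szemer\'edi theorem. Let the $V_{j,i}$ be the clusters of this factor. They miss at most $(r+1)\eps'n$ vertices of $U$.

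Sets $B_i$ as in the statement are pairwise $(\eps'/\eps)$-regular with density at least $\mu/9$. By the counting lemma, they span at least $\frac12(\mu/9)^{\binom r2}(\eps M)^r\ge\rho n^r$ transversal cliques.
\end{proof}

\subsection{Proof of Lemma~\ref{almost}}\label{spec}

We specify the pools and the draws of the process.

\medskip\noindent\textbf{A reservoir.}
There is a set $R\subseteq V$ with $|R|\le\eps n$ such that any two $\tau_1$-extendable guides have at least $\sigma n^{\ell rt}$ connectors with all entries in $R$. To see this, put each vertex into $R$ independently with probability $\eps/2$. For a given pair of such guides, Lemma~\ref{connect} and \eqref{hier} show that the expected number of these connectors is at least $2\sigma n^{\ell rt}$. One vertex affects this number by at most $\ell rt\,n^{\ell rt-1}$. McDiarmid's inequality~\cite{McD} bounds the failure probability by $e^{-\Omega(n)}$, and there are at most $n^{2rt}$ pairs. The bound on $|R|$ also holds with high probability. Fix such a set $R$.

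\medskip\noindent\textbf{Round $0$.}
All pools of this round equal $V\setminus R$. Choose $T^0,T^g,\dots,T^{mg}$ independently and uniformly among the $\tau_0$-extendable guides that avoid $R$. Join consecutive ones by uniformly random connectors that avoid $R$.

For any $a$, at most $a\eps n^a$ members of $V^a$ meet $R$. So Lemma~\ref{supply}(b), applied with $S=V$, and Lemma~\ref{connect} show that these draws are possible and $K_0$-spread.

Suppose that round $0$ ends without a jam. Call $z\in Y$ \emph{releasable} if, for every $v\in V$, the set $Y$ contains at least $20\eps n$ vertices that are $(S_z,v)$-absorbers. The next lemma is proved in Section~\ref{sec4}.

\begin{lemma}[Absorbing Lemma]\label{absorb}
With probability at least $3/4$, round $0$ either jams or ends with at least $|Y|/2$ releasable vertices.
\end{lemma}

If fewer than $|Y|/2$ vertices are releasable, stop the process. Otherwise choose a set $Z$ of $\lceil5\eps n\rceil$ releasable vertices and remove them from the domain of $\phi$. Their images become free.

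\medskip\noindent\textbf{Assigning the long segments.}
Let $U$ be the set of free vertices outside $R$ at this point, and let $n'=n-|X_0|$. Then $|U|\ge n'+4\eps n$. Apply Lemma~\ref{tiling} to $U$. The \emph{load} of a cluster is the number of vertices of $H$ assigned to it.

Go through the long segments in order, beginning with the tuple $j=1$. Assign the $r$ color classes of the current segment to the $r$ clusters of the current tuple, one class to each cluster, with larger classes going to clusters of smaller load. If this would raise a load above $(1-2\eps)M$, move to the next tuple instead.

This rule keeps the loads within each tuple at most $2n/q$ apart. Indeed, each new difference of two loads is a difference of two numbers in $[0,2n/q]$. When we leave a tuple, all its loads therefore exceed $(1-2\eps)M-4n/q\ge(1-3\eps)M$. We cannot run out of tuples, since by then we would have assigned more than
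\[
(1-3\eps)(|U|-\eps n)\ge|U|-4\eps n\ge n'
\]
vertices.

\medskip\noindent\textbf{Rounds $1,\dots,q$.}
Let $c\in[q]$ and $k=(m+c)g$. Let $B_{k,i}$ be the free part of the cluster assigned to color $i$ of $I_k$. For the other $\ell$ indices in $J_c$, let every pool be the free part of $R$.

A cluster receives only vertices assigned to it and vertices of the short segment $I_{mg}$. Hence $|B_{k,i}|\ge2\eps M-4\beta n\ge\eps M$. By Lemmas~\ref{tiling} and~\ref{supply}(a), at least $\tau_1n^{rt}$ guides $T$ are $\tau_1$-extendable and satisfy $T_i\subseteq B_{k,i}$ for all $i$. Choose $T^k$ uniformly among them.

The guide $T^{k-g}$ is also $\tau_1$-extendable. Only short segments are embedded into $R$, so at most $4q\ell\beta n$ vertices of $R$ are not free. Thus at least $\frac12\sigma n^{\ell rt}$ connectors from $T^{k-g}$ to $T^k$ lie in the free part of $R$. Choose one of them uniformly. Both draws are $K_1$-spread.

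\medskip
The process now satisfies all assumptions of Section~\ref{process}. By Lemmas~\ref{jam} and~\ref{absorb}, with probability at least $1/2$ it neither jams nor is stopped. In that case $\phi$ embeds $H-Z$ into $G$. No vertex of $X_0\setminus Z$ has moved since round $0$. So for all $z\in Z$ and $v\in V$, the set $Y\setminus Z$ contains at least $20\eps n-|Z|\ge|Z|$ vertices that are $(S_z,v)$-absorbers. This proves Lemma~\ref{almost}.\qed

\section{Building an absorbing set}\label{sec4}

This section concerns only round $0$, as specified in Section~\ref{spec}. Set
\[
\pi=\tfrac12\tau_0\lambda_0^{-t},\qquad\theta=\pi(2\lambda)^{-D-1},\qquad\Lambda=\lambda^D.
\]
Since $t=D^2+D+2$ and $\lambda$ is large compared with $K_0$, we have $\Lambda\ge\lambda_0$ and
\begin{equation}\label{params}
D(D+1)\Lambda^{-3}\le\frac\theta{80},\qquad \kappa:=(D+1)K_0^3(2\Lambda)^D\lambda^{-t}\le\frac\theta{100}.
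\end{equation}
Call $y\in Y$ \emph{heavy} if $\omega(z)>\Lambda$ for some $x\in N_H[y]$ and some $z\in N^-(x)$. This notion does not refer to a pair $(S,v)$, so Markov's inequality will be enough to control heavy vertices. Everything that depends on $(S,v)$ needs an exponential bound.

\subsection{Finding absorbers}

\begin{lemma}\label{many}
Let $v\in V$ and $S\subseteq V$ with $|S|\ge n/\lambda_0$. With probability at least $1-2e^{-\theta m/20}$, either round $0$ jams or at least $\frac38\theta|Y|$ vertices of $Y$ are heavy or are $(S,v)$-absorbers.
\end{lemma}

\begin{proof}
For $j\in[0,m-1]$, let $i_j$ be the color of $Y_j$. For $x\in I_{jg}$, put $W(x)=S$ if $\chi(x)=i_j$, and $W(x)=N(v)$ otherwise. Call $j$ \emph{suitable} if $T^{jg}_{i_j}\subseteq S$ and $T^{jg}_i\subseteq N(v)$ for all $i\ne i_j$. By Lemma~\ref{supply}(b), each $j$ is suitable with probability at least $\tau_0\lambda_0^{-t}-rt\eps\ge\pi$, and these events are independent.

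Call $x\in I_{jg}$ \emph{poor} if it is reached and $|C(x)\cap W(x)|<n/\lambda$. Call it \emph{successful} if it is poor, or $\phi(x)\in W(x)$, or the process jams at or before $x$. If $x$ is reached and is not poor, then $C(x)\cap W(x)$ has at least $n/\lambda-|X_0|\ge n/(2\lambda)$ free vertices. So, given any history, $x$ is successful with probability at least $1/(2\lambda)$.

It follows that the indicators of suitability and of success can be coupled so that they dominate \emph{independent} Bernoulli variables, with means $\pi$ and $1/(2\lambda)$ respectively. Call $y\in Y_j$ \emph{promising} if $j$ is suitable and every vertex of $N_H[y]$ is successful. By (H3), the proportion of promising vertices in $Y_j$ dominates a $[0,1]$-valued variable of mean at least $\theta$, and these $m$ variables are independent. By Chernoff's inequality,
\begin{equation}\label{promising}
\PP\big(\text{fewer than }\theta|Y|/2\text{ vertices are promising}\big)\le e^{-\theta m/8}.
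\end{equation}

Call $y\in Y_j$ \emph{spoiled} if $j$ is suitable, $y$ is not heavy, and some $x\in N_H[y]$ is poor. In that case $E(x,W(x),\lambda,\Lambda)$ occurs. Let $f_j$ be the proportion of spoiled vertices in $Y_j$.

Fix $J\subseteq[0,m-1]$ and one vertex $y_j\in Y_j$ for each $j\in J$. There are at most $(D+1)^{|J|}$ ways to pick one vertex from each $N_H[y_j]$. Since $g\geq3$, Lemma~\ref{drc}(b) shows that all the $y_j$ are spoiled with probability at most $\kappa^{|J|}$. Averaging over the $y_j$ gives $\EE\prod_{j\in J}f_j\le\kappa^{|J|}$. As $2^f\le1+f$ for $0\le f\le1$,
\[
\EE\,2^{\sum_jf_j}\le\EE\prod_j(1+f_j)\le(1+\kappa)^m\le e^{\theta m/100}.
\]
Hence
\begin{equation}\label{spoiled}
\PP\big(\text{more than }\theta|Y|/8\text{ vertices are spoiled}\big)\le e^{\theta m/100}2^{-\theta m/8}\le e^{-\theta m/20}.
\end{equation}

Suppose that round $0$ does not jam, and let $y$ be promising but neither spoiled nor heavy. Then no vertex of $N_H[y]$ is poor, so $\phi(x)\in W(x)$ for all $x\in N_H[y]$. The neighbors of $y$ have colors different from that of $y$, so $y$ is an $(S,v)$-absorber. The lemma now follows from \eqref{promising} and \eqref{spoiled}.
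\end{proof}

\subsection{Proof of Lemma~\ref{absorb}}

Apply Lemma~\ref{many} to every $v\in V$ and every set $S=N(Q)$ with $|Q|\le D$ and $|S|\ge n/\lambda_0$. There are at most $(n+1)^{D+1}$ such pairs, and $m\ge\gamma\log n/(4g\beta)$ with $\beta\ll\gamma\ll\theta$. So with probability $1-o(1)$ the conclusion holds for all of them.

By Lemma~\ref{tail} and \eqref{params}, each $y\in Y$ is heavy with probability at most $\theta/80$. Thus, with probability at least $9/10$, at most $\theta|Y|/8$ vertices are heavy. Similarly, each $z\in Y$ has $\omega(z)>\lambda_0$ with probability at most $\lambda_0^{-3}\le1/20$. Thus, with probability at least $9/10$, at least half of the vertices of $Y$ have weight at most $\lambda_0$.

These three events hold together with probability at least $3/4$. Suppose that they hold and that round $0$ does not jam. Let $z\in Y$ have weight at most $\lambda_0$. By (H4) we have $C(z)\subseteq S_z$, so $|S_z|\ge n/\lambda_0$. By (H3), $S_z$ is the common neighborhood of at most $D$ vertices. Hence, for every $v\in V$, the number of $(S_z,v)$-absorbers in $Y$ is at least
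\[
\tfrac38\theta|Y|-\tfrac18\theta|Y|\ge\frac{\theta\gamma n}{32rg}\ge20\eps n.
\]
So $z$ is releasable, which completes the proof.\qed

\section{A construction}\label{sec5}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $p=(1+\delta)/2$ and $s=\big\lfloor\log n/\big(2\log\frac1{1-p}\big)\big\rfloor$, so that $(1-p)^s\ge n^{-1/2}$. With high probability the random graph $G(n,p)$ has minimum degree at least $\delta n$. The probability that it has a dominating set of size $s$ is at most
\[
n^s\big(1-(1-p)^s\big)^{n-s}\le n^se^{-(n-s)/\sqrt n}=o(1).
\]
A graph with no such set has no spanning forest of $s$ stars. Choose the stars as equal as possible. Each of them then has at most $\lceil n/s\rceil=O(n/\log n)$ vertices.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} and Proposition~\ref{lower} determine, up to a constant factor, how large the bandwidth may be in the bandwidth theorem for degenerate graphs. The logarithm enters the proof twice. Lemma~\ref{closure} needs about $\log n$ intervals of length $b$ to close a cut, and the union bound in Section~\ref{sec4} needs a large multiple of $\log n$ independent guides.

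For bounded degree and for arrangeable graphs, the results of~\cite{BST,BTW} allow bandwidth up to $\beta n$. Our theorem does not contain those results in the range between $\beta n/\log n$ and $\beta n$. The star forests in Proposition~\ref{lower} have large maximum degree, so they leave room for a common generalization, which we have not been able to decide.

\begin{problem}
Does Theorem~\ref{main} remain true if $H$ is only assumed to have bandwidth at most $\beta n$ and maximum degree at most $\beta n/\log n$?
\end{problem}

\end{document}
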